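\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\ub}{\bar u}
\newcommand{\bb}{\bar b}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Nonlinear phase mixing of Alfv\'en waves]{Long time behavior of Alfv\'en waves in a flowing plasma: nonlinear phase mixing and the growth of the vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that phase mixing creates unbounded gradients for the nonlinear 2D ideal MHD equations near sheared plasmas with a flat neutral line. When this line is a wall of a finite channel, every strictly sub-Alfv\'enic equilibrium is stable in $L^2$ among fields vanishing on that wall. Yet for an open set of such perturbations, arbitrarily small in $C^\infty$, the solution blows up or its vorticity grows at least like $t/\sqrt{\log t}$. On $\T\times\R$ we prove blow-up or growth for every nontrivial symmetric deformation of a monotone field released from rest, whatever its amplitude.
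\end{abstract}
\maketitle

\section{Introduction}

We study Alfv\'en waves of finite amplitude, that is, solutions of the nonlinear ideal MHD system
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
\pa_tU+U\cdot\nabla U-H\cdot\nabla H+\nabla P=0,\\
\pa_tH+U\cdot\nabla H-H\cdot\nabla U=0,\\
\nabla\cdot U=\nabla\cdot H=0,\qquad U_2=H_2=0\ \text{on the walls},
\end{array}\right.
\end{equation}
in a two-dimensional channel which is periodic in $x\in\T=\R/2\pi\mathbb Z$. The unknowns are the velocity $U$, the magnetic field $H$ and the total pressure $P$. The vorticity $\om=\pa_xU_2-\pa_yU_1$ and the current density $j=\pa_xH_2-\pa_yH_1$ are related by $\pa_t\om+U\cdot\nabla\om=H\cdot\nabla j$.

Every pair $U_s=(u(y),0)$, $H_s=(b(y),0)$ is an equilibrium, and Alfv\'en waves travel along its field lines with the speeds $u\pm b$. If these speeds depend on $y$, waves on neighboring lines drift out of phase. Linear theory then predicts that the vorticity grows like $t$ while the energy stays bounded. This is phase mixing, a classical mechanism of plasma heating \cite{TG,HP}. We ask whether it persists for \eqref{MHD} for all time.

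For a plasma at rest in a uniform field there is no phase mixing, and small localized waves in the whole space are globally stable \cite{BSS,HXY}. For a positive monotone field, Ren and Zhao \cite{RZ} proved the damping predicted in \cite{TG} for the linearized equations. Nonlinear stability of a sheared field is known in the presence of viscosity \cite{CHZ}.

For a flowing plasma with a neutral line, on which $b$ vanishes, Hirota, Tatsuno and Yoshida \cite{HTY} analyzed linear profiles formally. Zhai, Zhang and Zhao \cite{ZZZ} then determined the limit of the linearized solutions when $u(0)=b(0)=0$ and $b'>|u'|$, and named the nonlinear instability of these waves as a problem for future work. Further linear results are in \cite{RWZ,LMZZ}, and Li \cite{Li} obtained the sharp linear growth of $(\om,j)$ for monotone flows in a uniform field. The closest nonlinear result that we know is due to Knobel \cite{Kn}. For Gevrey perturbations of size $\varepsilon$ of the Couette flow in a uniform field, he proved that $(\om,j)$ can grow linearly up to the time $c_0/\varepsilon$, when nonlinear effects are expected to take over. On that interval the vorticity perturbation is still small. With resistivity the same equilibrium is asymptotically stable for a strong field \cite{ZZ}.

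Here we prove growth on the whole lifespan, without dissipation and without approximating the solution by a linear one. We first take the channel $\Omega=\T\times[0,1]$, whose lower wall is the neutral line, and we impose the following conditions.
\begin{itemize}
\item[1.] Regularity, $(\mathbf R)$: $u,b\in C^\infty([0,1])$.
\item[2.] Neutral line, $(\mathbf I)$: $u(0)=b(0)=0$.
\item[3.] Strict Stern stability, $(\mathbf{SS})$: $b(y)-|u(y)|\ge c_0y$ for some $c_0>0$.
\end{itemize}
The last condition is a strict form of the one in \cite{St}. All smooth profiles of \cite{ZZZ}, restricted to $[0,1]$, satisfy these conditions; an example is $u=ky$, $b=k_0y$ with $k_0>|k|$. No monotonicity is required. Let $\X$ be the space of smooth divergence-free pairs $(U_0,H_0)$ on $\Omega$ which are tangent to the walls and satisfy $H_0=0$ on $\{y=0\}$. It carries the $C^\infty$ topology and is invariant under \eqref{MHD}.

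Smooth data generate a unique maximal smooth solution on an interval $[0,T^*)$, by the energy method (see \cite{Sch,Se}). We say that a solution has the \emph{growth property} if either $T^*<\infty$, or $T^*=\infty$ and there are $c,T_0>0$ such that for all $T\ge T_0$
\begin{equation}\label{G}
\|\om(T)\|_{L^\infty}\ge c\sqrt T
\qquad\text{and}\qquad
\sup_{T\le t\le 2T}\|\om(t)\|_{L^\infty}\ge \frac{c\,T}{\sqrt{\log T}}.
\end{equation}

\begin{theorem}\label{thm1}
Let $u,b$ satisfy $(\mathbf R)$, $(\mathbf I)$ and $(\mathbf{SS})$.\\
1. For every $\varepsilon>0$ there is a neighborhood of $(U_s,H_s)$ in $\X$ whose solutions satisfy $\|(U-U_s,H-H_s)(t)\|_{L^2}\le\varepsilon$ for all $t<T^*$.\\
2. There is an open set $\mathcal O\subset\X$, with $(U_s,H_s)$ in its closure, such that every solution starting in $\mathcal O$ has the growth property.
\end{theorem}

An interior neutral line can be treated under the symmetry
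\begin{equation}\label{sym}
U_1,\ H_2\ \text{ are even in }y,\qquad U_2,\ H_1\ \text{ are odd in }y,
\end{equation}
which is preserved by \eqref{MHD}. The next theorem is set in the channel of \cite{ZZZ}.

\begin{theorem}\label{thm2}
Let $u\in C^\infty([-1,1])$ be even and $b\in C^\infty([-1,1])$ be odd, and assume $(\mathbf I)$ and $(\mathbf{SS})$ on $[0,1]$. For every $\alpha\in(0,\frac12)$ and $\varepsilon>0$ there are smooth data on $\T\times[-1,1]$, within $\varepsilon$ of $(U_s,H_s)$ in $C^{1,\alpha}$, whose solution stays within $\varepsilon$ of $(U_s,H_s)$ in $L^2$ and has the growth property.
\end{theorem}

Without outer walls, neither smallness nor a special choice of the wave is needed. On $\T\times\R$ we take $u=0$ and an odd smooth $b$ such that $b'\ge c_0>0$ and $b'$ is bounded with all its derivatives, for instance $b=y$. Solutions are understood to have $U$, $H-H_s$ and $\nabla P$ continuous in time with values in every Sobolev space. The energy method applies here too, since the unbounded coefficient $b$ enters only through the transport operators $\pa_t\pm b\pa_x$.

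\begin{theorem}\label{thm3}
Let $\Phi$ be any smooth area-preserving diffeomorphism of $\T\times\R$ which is the identity outside a compact set and commutes with the reflection $y\mapsto-y$. Let $H_0=\Phi_*H_s$, that is, $H_0\circ\Phi=b(y)\pa_x\Phi$. Let $U_0=0$, or more generally let $U_0\in C_c^\infty$ be divergence-free, satisfy \eqref{sym}, and have zero circulation along each field line of $H_0$. If $(U_0,H_0)\ne(0,H_s)$, then either $T^*<\infty$, or there is $c>0$ such that for all large $T$
\[
\sup_{0\le t\le T}\Big(\|\nabla U\|_{L^\infty}+\|\nabla(H-H_s)\|_{L^\infty}+\|\om\|_{L^2}\Big)\ge c\,T^{1/3}.
\]
\end{theorem}

\begin{remark}
The growth \eqref{G} is a magnetic effect, since $\|\om\|_{L^\infty}$ is conserved when $H=0$. The second bound is the rate of linear phase mixing up to the logarithm, and it holds at most times of $[T,2T]$; see \eqref{int}. The set $\mathcal O$ is defined by an inequality between conserved quantities, given in Proposition \ref{crit}.
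\end{remark}

\begin{remark}
Theorem \ref{thm3} says that in its class the equilibrium is the only global solution with bounded gradients. In particular, no smooth wave of any amplitude in this class is periodic or quasi-periodic in time.
\end{remark}

\begin{remark}
We do not decide whether $T^*$ is finite. We also need the field to vanish on a flat line. Under \eqref{sym} this is exactly the case in which the island of \cite{ZZZ} is absent. Data carrying an island, and interior neutral lines without the symmetry \eqref{sym}, are not covered.
\end{remark}

\begin{remark}
The proofs test the vorticity against a displacement along the field lines, with an affine weight. The time derivative of this functional can be computed exactly and is controlled by quadratic quantities, so no bound on derivatives is needed. At the linear level the functional is a positive commutator, in the spirit of \cite{GNRS}. The use of Lagrangian displacements together with $L^2$ stability is inspired by Drivas, Elgindi and Jeong \cite{DEJ}, and growth is derived from monotone quantities for the Boussinesq system in \cite{KPY}. The conserved quantities below are instances of the energy--Casimir functional \cite{HMRW} and of the pseudomomentum \cite{AM}.
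\end{remark}

\section{Reduction of the problem and the field line coordinates}

The domain $D$ is now $\Omega$ or $\T\times[0,\infty)$. The circle $\T$ has total measure one, $\|\cdot\|$ is the $L^2(D)$ norm, $\nabla^\perp=(\pa_y,-\pa_x)$ and $e_1=(1,0)$.

\begin{definition}
The data $(U_0,H_0)$ are \emph{laminar} if $H_0\circ X_0=\bb(m)\,\pa_\tau X_0$, where $X_0:(\tau,m)\mapsto(x,y)$ is a smooth diffeomorphism of $D$ with $\det\nabla X_0=1$, homotopic to the identity and preserving each wall, and $\bb$ is smooth with $\bb(0)=0$ and $\bb(m)>0$ for $m>0$.
\end{definition}

Let $X(t,\tau,m)$ be the position of the particle that starts at $X_0(\tau,m)$. We identify a function $F$ with $F\circ X$; thus $y=X_2$, and $m$ is also a function of $(t,x,y)$. From now on $\pa_t,\pa_\tau,\pa_m$ refer to the variables $(t,\tau,m)$, while $\pa_x,\pa_y,\nabla$ are Eulerian. Integrals over $D$ are the same in both sets of variables. We write $\av F=\int_\T F\,d\tau$. Since the field is frozen in the flow and $\det\nabla X=1$,
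\begin{equation}\label{lag}
\begin{gathered}
X_t=U,\qquad H=\bb X_\tau,\qquad X_\tau=\nabla^\perp m,\\
\pa_tU=\bb\,\pa_\tau H-\nabla P,\qquad \pa_t\om=\bb\,\pa_\tau j.
\end{gathered}
\end{equation}
The curves $\{m=R\}$ are the field lines, and the region $D_R=\{m\le R\}$ has area $R$. By Green's formula,
\begin{equation}\label{green}
\av{X_\tau}=e_1,\qquad \av{yX_{1,\tau}}=m.
\end{equation}
If $U=\nabla^\perp\psi$, then
\begin{equation}\label{psi}
\pa_\tau\psi=U_1X_{2,\tau}-U_2X_{1,\tau}.
\end{equation}
The circulation $\ub(m)=\av{U\cdot X_\tau}$ does not depend on time, because $\pa_t(U\cdot X_\tau)=\pa_\tau(\frac12|U|^2+\frac12|H|^2-P)$. Stokes' theorem on $D_m$ gives
\begin{equation}\label{stokes}
\av\om=-\ub',\qquad \av j=-\pa_m\big(\bb\av{|X_\tau|^2}\big).
\end{equation}
We describe the wave by the $\tau$-periodic quantities
\[
\xi=X-(\tau,m),\qquad v=U-\ub(m)e_1,\qquad h=H-\bb(m)e_1=\bb\,\xi_\tau .
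\]
The functions $m,\ub,\bb,v,h$ do not depend on the choice of $X_0$. By \eqref{green} and the definition of $\ub$,
\begin{equation}\label{vh}
\av h=0,\qquad \av{v\cdot h}=-\bb\av{v_1}.
\end{equation}

\begin{lemma}\label{hardy}
1. We have $\|\xi_2\|\le2\|m\,\xi_{1,\tau}\|$, provided that $\xi_2\in L^2\cap L^\infty$ when $D$ is unbounded.\\
2. If $D=\Omega$ and $f,g$ are Lipschitz on $[0,1]$, then
\[
\Big|\int_\Omega\big(f(m)-f(y)\big)g(y)\Big|\le\tfrac12\|f'\|_{L^\infty}\|g'\|_{L^\infty}\|\xi_2\|^2.
\]
\end{lemma}

\begin{proof}
The function $\xi_2=y-m$ vanishes on the walls, and $\pa_y\xi_2=-\xi_{1,\tau}$ by \eqref{lag}. Hence
\[
\pa_y\big(\tfrac12y\,\xi_2^2-\tfrac13\xi_2^3\big)=\tfrac12\xi_2^2-m\,\xi_2\,\xi_{1,\tau}.
\]
Integration and the Cauchy--Schwarz inequality give part 1. In the unbounded case we integrate up to heights $y_n\to\infty$ with $y_n\int_\T\xi_2(x,y_n)^2dx\to0$.

For part 2 let $F'=f'g$. Then
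\[
F(m)-F(y)-\big(f(m)-f(y)\big)g(y)=\int_y^mf'(s)\big(g(s)-g(y)\big)ds,
\]
and $\int_\Omega F(m)=\int_\Omega F(y)$ because $X$ preserves area.
\end{proof}

For laminar data in $\Omega$ we will assume that, for some $K\ge1$,
\begin{equation}\label{K}
\|\ub\|_{C^2}+\|\bb\|_{C^2}<K,\qquad \inf_{0<m\le1}\frac{\bb(m)-|\ub(m)-\ub(0)|}{m}>\frac1K .
\end{equation}
Until the end of Section 3, the constants in $C$ and $O(\cdot)$ depend only on $K$. We set
\[
\kappa=\ub'(0),\qquad M=\int_\Omega v_1,\qquad
\E=\int_\Omega\Big(|v|^2+|h|^2-2\,\frac{\ub(m)-\ub(0)}{\bb(m)}\,v\cdot h\Big).
\]

\begin{proposition}\label{stab}
Assume \eqref{K} and let $V=U-\ub(y)e_1$. Then $M$ and $\E$ are conserved, $\E\le2(\|v\|^2+\|h\|^2)$, and
\begin{equation}\label{energy}
\|v\|+\|h\|+\|\xi_2\|+\|V\|+\|H-\bb(y)e_1\|\le C\E^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We have $M=\int_\Omega U_1-\int_0^1\ub$, and by \eqref{vh}
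\[
\E=\int_\Omega\big(|U|^2+|H|^2\big)-\int_0^1\big(\ub^2+\bb^2\big)-2\ub(0)M.
\]
So both are conserved, as are momentum and energy. By \eqref{K}, $m/K\le\bb\le Km$ and $|\ub-\ub(0)|\le(1-K^{-2})\bb$. Therefore $K^{-2}(\|v\|^2+\|h\|^2)\le\E\le2(\|v\|^2+\|h\|^2)$. Lemma \ref{hardy} gives $\|\xi_2\|\le2K\|h\|$. Finally $|V-v|$ and $|H-\bb(y)e_1-h|$ are at most $K|\xi_2|$.
\end{proof}

\begin{lemma}\label{cont}
Let $\X_+$ be the open subset of $\X$ on which $\inf_\Omega H_{0,1}/y>0$. All data in $\X_+$ are laminar, and $\ub,\bb\in C^\infty([0,1])$, $M$ and $\E$ depend continuously on them.
\end{lemma}

\begin{proof}
Let $A=\int_0^yH_{0,1}(x,y')dy'$. Then $H_0=\nabla^\perp A$, the function $A$ is constant on both walls, and $A/y^2$ is smooth and positive on $\Omega$. So $\rho=\sqrt A$ is smooth, $\pa_y\rho>0$, and the level sets of $\rho$ are graphs over $\T$. The mean height $m$ of such a graph is a smooth function of $\rho$ with positive derivative. We can thus write the graphs as $y=Y(x,m)$ with $\pa_mY>0$ and $\int_\T Y\,dx=m$, and write $A=a(m)$. Let $\tau(x,m)$ be the primitive of $\pa_mY$ in $x$ that vanishes at $x=0$; it increases by $2\pi$ over a period. The map $X_0(\tau,m)=(x,Y(x,m))$ has Jacobian one, and $H_0=a'(m)\nabla^\perp m$. Hence the data are laminar with $\bb=a'$. Every step of this construction is continuous in the $C^\infty$ topology. So are the formulas for $\ub$, $M$ and $\E$ given above.
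\end{proof}

\section{The phase mixing functional}

\subsection{The basic identities}
Let $\chi$ be an affine function with slope $\lambda$. By \eqref{green}, $\av{\chi(y)X_{1,\tau}}=\chi(m)$. Hence there is a unique smooth $\zeta$ with
\begin{equation}\label{zeta}
\zeta_\tau=\chi(y)X_{1,\tau}-\chi(m)=\chi(y)\,\xi_{1,\tau}+\lambda\,\xi_2,\qquad \av\zeta=0 .
\end{equation}
For $\chi=1$ it is the displacement $\xi_1-\av{\xi_1}$. Our functional is $\int\om\zeta$. We write $\av\cdot_R$ for the average on the line $m=R$.

\begin{lemma}\label{rellich}
Let $W=\nabla^\perp\Psi$ be tangent to $\{y=0\}$, with $\int_\T W_1(x,0)dx=0$, and let $\om_W=-\Delta\Psi$. Then
\[
\int_{D_R}\om_W\big(\chi(y)W_1-\lambda\Psi\big)
=\frac{\chi(0)}2\int_\T W_1(x,0)^2dx-\frac\lambda2\int_{D_R}\big(W_1^2+3W_2^2\big)+\mathcal A(R),
\]
where $\mathcal A(R)=\av{\chi(y)Q(W)+\lambda\Psi\,W\cdot X_\tau}_R$ and
\[
Q(W)=\tfrac12(W_2^2-W_1^2)X_{1,\tau}-W_1W_2X_{2,\tau}.
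\]
\end{lemma}

\begin{proof}
We have $\om_WW_1=\pa_x(W_1W_2)+\frac12\pa_y(W_2^2-W_1^2)$. On $\{m=R\}$ the outer normal times arc length is $(-X_{2,\tau},X_{1,\tau})d\tau$. So
\begin{equation}\label{rel}
\int_{D_R}\chi(y)\om_WW_1=\frac{\chi(0)}2\int_\T W_1(x,0)^2dx+\frac\lambda2\int_{D_R}(W_1^2-W_2^2)+\av{\chi(y)Q(W)}_R .
\end{equation}
Also $\int_{D_R}\om_W\Psi=\int_{D_R}|W|^2-\av{\Psi\,W\cdot X_\tau}_R$. The lower wall does not contribute here, since on it $\Psi$ is constant and $W_1$ has mean zero. The two formulas give the lemma.
\end{proof}

\begin{proposition}\label{ident}
Let $U=\nabla^\perp\psi$ and $\Theta=\chi(y)U_1-\lambda\psi$. Then $\pa_t\zeta=\Theta-\av\Theta$, and
\begin{align*}
\frac d{dt}\int_{D_R}\om\zeta&=\int_{D_R}\big(\om+\ub'(m)\big)\Theta\\
&\quad+\int_{D_R}\Big(\chi(m)\frac{\bb'}{\bb}|h|^2+\frac\lambda2\big(h_1^2+3h_2^2\big)\Big)+\mathcal B(R),
\end{align*}
where $\mathcal B(R)=\av{\bb\,\zeta_\tau h_1+\frac12(\zeta_\tau-\chi(R))|h|^2}_R$.
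\end{proposition}

\begin{proof}
By \eqref{zeta} and \eqref{psi},
\[
\pa_t\zeta_\tau=\lambda U_2X_{1,\tau}+\chi(y)\pa_\tau U_1=\pa_\tau\big(\chi(y)U_1\big)-\lambda\pa_\tau\psi=\pa_\tau\Theta .
\]
This is the step that requires $\chi$ to be affine, and it proves the first claim. Using \eqref{lag}, \eqref{stokes} and an integration by parts in $\tau$, we get
\[
\frac d{dt}\int_{D_R}\om\zeta=\int_{D_R}\big(\om+\ub'(m)\big)\Theta-\int_{D_R}\chi(y)jH_1+\int_{D_R}\chi(m)\bb\,j .
\]
Formula \eqref{rel} applies to $W=H$. Since $H=\bb X_\tau$, we have $Q(H)=-\frac12X_{1,\tau}|H|^2$, and $H=0$ on the lower wall. Thus
\[
-\int_{D_R}\chi(y)jH_1=\frac\lambda2\int_{D_R}(H_2^2-H_1^2)+\frac12\av{(\chi(R)+\zeta_\tau)|H|^2}_R .
\]
By \eqref{stokes} and an integration by parts in $m$,
\[
\int_{D_R}\chi(m)\bb\,j=\int_{D_R}\Big(\lambda+\chi(m)\frac{\bb'}{\bb}\Big)|H|^2-\chi(R)\av{|H|^2}_R .
\]
Now insert $\av{H_1^2}=\bb^2+\av{h_1^2}$ and $H_2=h_2$. The volume terms containing $h$ are those of the statement. The remaining volume terms add up to $\int_0^R(\frac12\chi\bb^2)'dm=\frac12\chi(R)\bb(R)^2$. Together with the terms on $\{m=R\}$ they give $\frac12\av{\zeta_\tau|H|^2}_R-\frac12\chi(R)\av{|h|^2}_R$. This equals $\mathcal B(R)$ because $\av{\zeta_\tau}=0$.
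\end{proof}

\subsection{A criterion for growth in the channel}

\begin{proposition}\label{crit}
For every $K$ there are $c_*,C_*>0$ with the following property. If laminar data in $\Omega$ satisfy \eqref{K}, $\E>0$ and
\begin{equation}\label{gamma}
\gamma:=\kappa M+c_*\frac{M^4}{\E^2}-C_*\E>0,
\end{equation}
then the solution has the growth property. Moreover, if $T^*=\infty$, then for all large $T$
\begin{equation}\label{int}
\int_T^\infty\frac{dt}{\|\om(t)\|_{L^\infty}^2\log t}\le\frac C{\gamma T}.
\end{equation}
\end{proposition}

We take $\chi(s)=1-s$, which removes the upper wall from the identities, and we put
\[
J(t)=\int_\Omega\om\zeta,\qquad S(t)=\int_\Omega\frac{|h|^2}m .
\]
The proposition rests on two lemmas, in which \eqref{K} is assumed.

\begin{lemma}\label{dJ}
We have $\|\pa_t\zeta\|\le C\E^{1/2}$ and
\[
J'=\kappa M+S+\frac12\int_\T V_1(x,0)^2dx+O(\E).
\]
\end{lemma}

\begin{proof}
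We apply Proposition \ref{ident} with $R=1$ and $\lambda=-1$. On the upper wall $\chi=\zeta_\tau=0$, so $\mathcal B(1)=0$. By \eqref{K}, $(1-m)\bb'/\bb=1/m+O(1)$. Hence the terms containing $h$ equal $S+O(\E)$.

Write $V=\nabla^\perp\Psi$, and let $\psi$ and $\Psi$ vanish on the upper wall. Then $\om=-\ub'(y)+\om_V$ and $\Theta=\Theta_s(y)+\Theta_V$, where
\[
\Theta_V=(1-y)V_1+\Psi,\qquad \Theta_s'(y)=(1-y)\ub'(y)=:q(y).
\]
We have $\|\Theta_V\|\le2\|V\|$. So \eqref{energy} gives $\|\pa_t\zeta\|\le\|\Theta-\Theta_s(m)\|\le C\E^{1/2}$. Next,
\begin{align*}
\int_\Omega\big(\om+\ub'(m)\big)\Theta&=\int_\Omega\om_V\Theta_V+\int_\Omega\om_V\Theta_s(y)\\
&\quad+\int_\Omega\big(\ub'(m)-\ub'(y)\big)\big(\Theta_s(y)+\Theta_V\big).
\end{align*}
The last integral is $O(\E)$ by Lemma \ref{hardy} and \eqref{energy}. By the definition of $\ub$, the function $V_1$ has mean zero on both walls. Lemma \ref{rellich}, in which $\mathcal A(1)=0$, shows that the first integral is $\frac12\int_\T V_1(x,0)^2dx+O(\E)$. An integration by parts shows that the second is $\int_\Omega q(y)V_1$.

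Write $q=\kappa+r$, so that $r$ is Lipschitz and $|r(s)|\le Cs$. Since $\int_\Omega V_1=M$ and $V_1=v_1+\ub(m)-\ub(y)$,
\begin{align*}
\int_\Omega q(y)V_1&=\kappa M+\int_\Omega r(m)v_1+\int_\Omega\big(r(y)-r(m)\big)v_1\\
&\quad+\int_\Omega r(y)\big(\ub(m)-\ub(y)\big).
\end{align*}
The last two integrals are $O(\E)$, again by Lemma \ref{hardy} and \eqref{energy}. Finally, \eqref{vh} gives $\int_\Omega r(m)v_1=-\int_\Omega(r/\bb)(m)\,v\cdot h=O(\E)$.
\end{proof}

\begin{lemma}\label{MS}
We have $M^4\le C\E^2S$.
\end{lemma}

\begin{proof}
Let $\eta>0$. We split $\int_\Omega v_1$ at $m=\eta$ and use \eqref{vh} on $\{m>\eta\}$:
\[
|M|\le\eta^{1/2}\|v\|+\int_{m>\eta}\frac{|v||h|}{\bb}\le\|v\|\big(\eta^{1/2}+K(S/\eta)^{1/2}\big).
\]
Take $\eta=S^{1/2}$, or let $\eta\to0$ if $S=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
By the two lemmas we can choose $c_*$ and $C_*$ so that
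\begin{equation}\label{mono}
J'\ge\gamma+\E+\tfrac12S .
\end{equation}
Assume $T^*=\infty$. There is $T_0\ge e$ such that $J(t)\ge\gamma t/2$ and $\|\zeta(t)\|\le Ct\,\E^{1/2}$ for $t\ge T_0$. By \eqref{zeta} and Poincar\'e's inequality on $\T$,
\[
\av{|\zeta|}\le\frac Km\av{|h|^2}^{1/2}+\av{\xi_2^2}^{1/2}.
\]
We use this bound for $m>\eta$ and the $L^2$ bound for $m<\eta$. For $0<\eta<1$ and $t\ge T_0$ we obtain
\[
\|\zeta\|_{L^1}\le C(1+\eta^{1/2}t)\,\E^{1/2}+C\min\Big\{(\E/\eta)^{1/2},\ \big(S\log(1/\eta)\big)^{1/2}\Big\}.
\]
The choice $\eta=1/t$ gives $\gamma t/2\le J\le C\|\om\|_{L^\infty}(\E t)^{1/2}$, which is the first bound in \eqref{G}. The choice $\eta=t^{-2}$ and \eqref{mono} give
\[
J^2\le C\|\om\|_{L^\infty}^2(\E+S)\log t\le C\|\om\|_{L^\infty}^2J'\log t .
\]
Since $\int_T^\infty J'J^{-2}dt\le1/J(T)\le2/(\gamma T)$, we get \eqref{int}. Restricting the integral in \eqref{int} to $[T,2T]$ yields the second bound in \eqref{G}.
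\end{proof}

\section{The construction of the initial data}

A wave at a distance $\delta$ from the neutral line is slow, so that its energy $\E$ is only of size $\delta|M|$. This is how we satisfy \eqref{gamma}.

\begin{proposition}\label{data}
Let $u,b$ satisfy $(\mathbf R)$, $(\mathbf I)$ and $(\mathbf{SS})$, and let $\sigma=\pm1$. For all small $\delta,a>0$ there are data in $\X_+$, equal to $(U_s,H_s)$ outside the strip $\delta\le y\le2\delta$, such that $\ub=u$, $\bb=b$ and
\begin{gather}
\sigma M\ge c\,\delta^2a^2,\qquad 0<\E\le C\delta^3a^2,\label{ME}\\
\big|\pa_x^k\pa_y^l(U_0-U_s,H_0-H_s)\big|\le C_{k,l}\,a\,\delta^{1-l}\qquad(k,l\ge0).\label{small}
\end{gather}
The constants $c,C,C_{k,l}>0$ are independent of $\delta$ and $a$.
\end{proposition}

\begin{proof}
Fix a nonzero $\varrho\in C_c^\infty((1,2))$, and let $\Phi_a$ be the time-$a$ map of the field $\nabla^\perp(\varrho(y)\cos x)$ on $\T\times\R$. Let $X_0=\Lambda\circ\Phi_a\circ\Lambda^{-1}$ with $\Lambda(x,y)=(x,\delta y)$. This map preserves area and is the identity outside the strip. We write $F=O_\delta(\mu)$ if $F$ is supported in the strip and $F\circ\Lambda$ is bounded by $C_k\mu$ in every $C^k$. Composition with $X_0^{\pm1}$ respects this notation. We have $\xi_\tau=O_\delta(a)$ and $\xi_2=O_\delta(\delta a)$.

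Let $e(m)=\av{|\xi_\tau|^2}$, so that $\av{|X_{0,\tau}|^2}=1+e$. Since $\xi_{1,\tau}=-a\varrho'(m/\delta)\sin\tau+O_\delta(a^2)$, for small $a$ we have
\begin{equation}\label{e}
e=O_\delta(a^2),\qquad\int_0^1m\,e(m)\,dm\ge c\,\delta^2a^2 .
\end{equation}
Put $g(s)=u(s)+\sigma s$, $\hat g(m)=\av{g(y)\pa_\tau X_{0,1}}$ and $f=(u-\hat g)/(1+e)$. We define
\[
H_0=b(m)\nabla^\perp m,\qquad U_0=f(m)\nabla^\perp m+g(y)e_1 .
\]
These fields are divergence-free. They satisfy $\bb=b$ and $\ub=f(1+e)+\hat g=u$. They belong to $\X_+$, because $\pa_ym=1+O_\delta(a)$. Next, $\hat g-g=O_\delta(\delta a)$, so $f=-\sigma m+O_\delta(\delta a)$. Since $b(0)=0$, each of
\[
U_0-U_s=f(m)\nabla^\perp m+\sigma ye_1,\qquad H_0-H_s,\qquad v,\qquad h
\]
is $O_\delta(\delta a)$. This gives \eqref{small}. It also gives $\E\le C\delta^3a^2$ by Proposition \ref{stab}, and $\E>0$ because $h\neq0$.

It remains to estimate $M$. From $\int_\Omega U_{0,1}=\int_0^1(f+g)$ and $u=f(1+e)+\hat g$ we get
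\[
M=-\int_0^1fe+\int_0^1(g-\hat g).
\]
Here
\[
\int_0^1(g-\hat g)=\int_\Omega g(y)\,\pa_y(y-m)=\int_\Omega g'(y)(m-y),
\]
which is at most $C\|\xi_2\|^2\le C\delta^3a^2$ in absolute value, by Lemma \ref{hardy}. Hence $\sigma M\ge\int_0^1me-C\delta^2a^3-C\delta^3a^2$, and \eqref{e} completes the proof.
\end{proof}

\section{The proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
The equilibrium lies in $\X_+$ and has $\ub=u$, $\bb=b$, $\E=0$. Fix $K$ such that it satisfies \eqref{K}. By Lemma \ref{cont}, \eqref{K} is an open condition on $\X_+$.

\smallskip\noindent\textbf{Proof of 1.}
By Lemma \ref{cont}, $\E$ and $\|\ub-u\|_{C^2}+\|\bb-b\|_{C^2}$ are as small as we wish near the equilibrium. The claim follows from \eqref{energy}.

\smallskip\noindent\textbf{Proof of 2.}
Let $\mathcal O$ be the set of data in $\X_+$ that satisfy \eqref{K}, $\E>0$ and \eqref{gamma}. It is open by Lemma \ref{cont}, and its solutions have the growth property by Proposition \ref{crit}.

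Suppose first that $u'(0)\ne0$, and take the data of Proposition \ref{data} with $\sigma=\operatorname{sign}u'(0)$. By \eqref{ME},
\[
\gamma\ge\big(c\,|u'(0)|-CC_*\delta\big)\delta^2a^2 .
\]
So for a fixed small $\delta$ these data lie in $\mathcal O$. By \eqref{small} they converge to $(U_s,H_s)$ in $C^\infty$ as $a\to0$.

If $u'(0)=0$, the same argument applies to the profiles $(u+\varepsilon y,b)$, with the same $K$, for all small $\varepsilon>0$. These equilibria lie in the closure of $\mathcal O$, and hence so does their limit $(U_s,H_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Now $\kappa=u'(0)=0$. Choose $\alpha<\alpha'<\frac12$, and take the data of Proposition \ref{data} with $a=\delta^{\alpha'}$. They satisfy \eqref{K} with a fixed $K$, since $\ub=u$ and $\bb=b$. By \eqref{ME},
\[
\gamma\ge c\,\delta^2a^4-C\delta^3a^2=\delta^3a^2\big(c\,\delta^{2\alpha'-1}-C\big)>0
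\]
for small $\delta$. By \eqref{small} and interpolation, their distance to the equilibrium in $C^{1,\alpha}$ is at most $Ca\delta^{-\alpha}$, which tends to zero.

The data coincide with the equilibrium near $y=0$, so they extend smoothly to $\T\times[-1,1]$ with the symmetry \eqref{sym}. By uniqueness the solution keeps this symmetry. In particular $U_2=H_1=0$ on $\{y=0\}$. This line is therefore material, and $H$, which vanishes on it initially, vanishes on it for all time. The restriction to $\Omega$ is thus a solution with the data of Proposition \ref{data}. Propositions \ref{stab} and \ref{crit} give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume $T^*=\infty$. By the symmetry \eqref{sym} we can work in $D=\T\times[0,\infty)$. There the data are laminar with $X_0=\Phi$, $\bb=b$ and $\ub=0$. Note that $b(m)$ is comparable to $m$. Constants may now depend on $b$ and on the data, but not on $T$. We write $B=H-H_s$, $S=\int_D|h|^2/m$ and
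\[
N=1+\sup_{0\le t\le T}\big(\|\nabla U\|_{L^\infty}+\|\nabla B\|_{L^\infty}+\|\om\|\big).
\]
We have to show that $N\ge cT^{1/3}$ for large $T$, so we may assume $N\le T^{1/3}$.

\smallskip\noindent\textbf{Step 1. A priori bounds.}
Since $\pa_t\xi_2=U_2$ and $h=B+(b(y)-b(m))e_1$, both $\xi_2$ and $h$ are in $L^2\cap L^\infty$, locally uniformly in time. In particular $X_\tau=e_1+h/b$ is bounded for $m\ge1$, locally uniformly in time. By \eqref{lag}, $\pa_t\av{|U|^2+|h|^2}=-2\av{U\cdot\nabla P}$, and $\int_DU\cdot\nabla P=0$. So
\[
E=\|U\|^2+\|h\|^2
\]
is conserved. It is positive, since $h=0$ forces $H=H_s$. Lemma \ref{hardy} gives $\|\xi_2\|\le C$, and hence $\|B\|\le C$.

The field line with label $m$ meets the line $\{y=m\}$, because the regions below them have the same area. Therefore
\begin{equation}\label{osc}
\max_\tau|\xi_2|\le2\pi\av{|h|^2}^{1/2}/b(m).
\end{equation}
For every $m$ there is $m'\in[m+1,m+2]$ with $\av{|h|^2}_{m'}\le E$. The line $m$ lies in $D_{m'}$, so \eqref{osc} at $m'$ implies
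\begin{equation}\label{height}
y\le m+C .
\end{equation}
The pressure solves $-\Delta P=\nabla\cdot(U\cdot\nabla U-B\cdot\nabla B-2b'B_2e_1)$ on $\T\times\R$. From this, and from interpolation between $\|U\|$ and $\|\nabla U\|_{L^\infty}$,
\begin{equation}\label{P}
\|\nabla P\|+\|U\|_{L^\infty}^2\le CN\qquad(t\le T).
\end{equation}

\smallskip\noindent\textbf{Step 2. Two functionals.}
Let $\zeta^0$ and $\zeta^1$ be given by \eqref{zeta} with $\chi(s)=1$ and $\chi(s)=s$, and let $J_k=\int_D\om\zeta^k$. By Poincar\'e's inequality and \eqref{height},
\begin{equation}\label{zk}
\begin{aligned}
\av{|\zeta^0|^2}^{1/2}&\le Cm^{-1}\av{|h|^2}^{1/2},\\
\av{|\zeta^1|^2}^{1/2}&\le C(1+m^{-1})\av{|h|^2}^{1/2}+\av{\xi_2^2}^{1/2}.
\end{aligned}
\end{equation}
So the integrals $J_k$ converge.

We combine Proposition \ref{ident} with Lemma \ref{rellich} for $W=U$, normalizing $\psi=0$ on $\{y=0\}$. In $\mathcal A(R)$ we may replace $\psi$ by $\psi-\av\psi$, since $\ub=0$. By \eqref{psi}, \eqref{zeta}, \eqref{osc} and \eqref{height}, for $R\ge1$ the terms $\mathcal A(R)$ and $\mathcal B(R)$ are then bounded by a constant times $R\av{|U|^2+|h|^2}_R$, locally uniformly in time. As the energy is finite, their integrals over any bounded time interval tend to zero along a sequence $R_n\to\infty$. Hence $J_0$ and $J_1$ are locally absolutely continuous, and
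\begin{align}
J_0'&=\int_D\frac{b'}b|h|^2+\frac12\int_\T U_1(x,0)^2dx\ge cS,\label{J0}\\
J_1'&=\int_D\frac{mb'}b|h|^2-\frac12\int_D(U_1^2-h_1^2)-\frac32\int_D(U_2^2-h_2^2),\label{J1}
\end{align}
where $b$ and $b'$ are evaluated at $m$.

On $D_1$ the height $y$ is bounded by \eqref{height}, so $\|\Theta\|_{L^2(D_1)}\le C\|U\|$. Thus $\|\zeta^k\|_{L^2(D_1)}\le CT$ for $t\le T$. For $\zeta^0$ we use this bound on $m<T^{-4}$, and \eqref{zk} on $T^{-4}<m<T^2$ and on $m>T^2$. For $\zeta^1$ we use it on $m<1/T$, and \eqref{zk} elsewhere. This gives
\begin{gather*}
\|\zeta^0\|_{L^1}\le C(S\log T)^{1/2}+C/T,\\
\|\zeta^1\|_{L^1(D_1)}\le CT^{1/2},\qquad\|\zeta^1\|_{L^2(D\setminus D_1)}\le C .
\end{gather*}
Since $N\le T^{1/3}$, for large $T$ and $t\le T$ we obtain
\begin{equation}\label{Jk}
|J_0|\le CN(S\log T)^{1/2}+1,\qquad|J_1|\le CNT^{1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 3. Decay of $S$ in the mean.}
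Suppose that $J_0(T/2)\ge2$. By \eqref{J0} and \eqref{Jk}, on $[T/2,T]$ we have $J_0\ge2$ and $J_0'\ge cJ_0^2/(N^2\log T)$. Integration gives $J_0(T/2)\le CN^2T^{-1}\log T$, which is less than $2$ for large $T$. This contradiction shows that $J_0(T/2)<2$. Denote by $[\,\cdot\,]$ the time average over $[0,T/2]$. Then \eqref{J0} gives
\begin{equation}\label{Sbar}
[S]\le C/T .
\end{equation}

\smallskip\noindent\textbf{Step 4. Comparison of kinetic and magnetic energy.}
Let $\eta=T^{-1/3}$, $g(m)=\min\{m/\eta,1\}$ and $\tilde\xi=\xi-\av\xi$. For $i=1,2$ put $I_i=\int_Dg\,U_i\tilde\xi_i$. By \eqref{lag},
\[
I_i'=\int_Dg\big(U_i^2-\av{U_i}^2-h_i^2\big)-\int_Dg\,\tilde\xi_i\,(\nabla P)_i .
\]
Poincar\'e's inequality gives $\|g\tilde\xi\|\le C\|gh/m\|$. This is at most $C/\eta$, and also at most $C(S/\eta)^{1/2}$. So $|I_i|\le C/\eta$, and by \eqref{P} the pressure term is at most $CN(S/\eta)^{1/2}$.

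From $\ub=0$ and \eqref{psi} we get
\[
\av{U_1}=-\av{U\cdot\xi_\tau},\qquad\av{U_2}=\av{U_1\xi_{2,\tau}-U_2\xi_{1,\tau}}.
\]
By \eqref{P} it follows that $\int_Dg\av{U_i}^2\le CNS/\eta$. Moreover $\int_D(1-g)U_i^2\le CN\eta$. We average in time and use \eqref{Sbar}:
\begin{equation}\label{equi}
\begin{aligned}
\Big[\int_D(U_i^2-h_i^2)\Big]&\le\frac C{\eta T}+CN\Big(\eta+\frac{[S]}\eta+\Big(\frac{[S]}\eta\Big)^{1/2}\Big)\\
&\le CNT^{-1/3}.
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 5. Conclusion.}
We average \eqref{J1} in time. Since $mb'/b\ge c$, the bounds \eqref{Jk} and \eqref{equi} give $[\|h\|^2]\le CNT^{-1/3}$. Using \eqref{equi} once more,
\[
E=\big[\|U\|^2+\|h\|^2\big]\le2\big[\|h\|^2\big]+CNT^{-1/3}\le CNT^{-1/3}.
\]
As $E>0$, we conclude that $N\ge cT^{1/3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} D. G. Andrews and M. E. McIntyre, \emph{An exact theory of nonlinear waves on a Lagrangian-mean flow}, J. Fluid Mech. 89 (1978), 609--646.

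\bibitem{BSS} C. Bardos, C. Sulem and P.-L. Sulem, \emph{Longtime dynamics of a conductive fluid in the presence of a strong magnetic field}, Trans. Amer. Math. Soc. 305 (1988), 175--191.

\bibitem{CHZ} Y. Cai, B. Han and N. Zhao, \emph{Global nonlinear stability of the 2D incompressible viscous non-resistive MHD under sheared magnetic field}, arXiv:2606.29160.

\bibitem{DEJ} T. D. Drivas, T. M. Elgindi and I.-J. Jeong, \emph{Twisting in Hamiltonian flows and perfect fluids}, Invent. Math. 238 (2024), 331--370.

\bibitem{GNRS} E. Grenier, T. T. Nguyen, F. Rousset and A. Soffer, \emph{Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method}, J. Funct. Anal. 278 (2020), 108339.

\bibitem{HXY} L.-B. He, L. Xu and P. Yu, \emph{On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves}, Ann. PDE 4 (2018).

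\bibitem{HP} J. Heyvaerts and E. R. Priest, \emph{Coronal heating by phase-mixed shear Alfv\'en waves}, Astron. Astrophys. 117 (1983), 220--234.

\bibitem{HTY} M. Hirota, T. Tatsuno and Z. Yoshida, \emph{Resonance between continuous spectra: secular behavior of Alfv\'en waves in a flowing plasma}, Phys. Plasmas 12 (2005), 012107.

\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein, \emph{Nonlinear stability of fluid and plasma equilibria}, Phys. Rep. 123 (1985), 1--116.

\bibitem{KPY} A. Kiselev, J. Park and Y. Yao, \emph{Small scale formation for the 2D Boussinesq equation}, arXiv:2211.05070.

\bibitem{Kn} N. Knobel, \emph{Ideal magnetohydrodynamics around Couette flow: long time stability and vorticity-current instability}, arXiv:2410.21835.

\bibitem{Li} Z. Li, \emph{Linear stability, inviscid damping, and scattering for monotone shear flows in 2D ideal MHD}, arXiv:2610.34867.

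\bibitem{LMZZ} H. Liu, N. Masmoudi, C. Zhai and W. Zhao, \emph{Linear damping and depletion in flowing plasma with strong sheared magnetic fields}, J. Math. Pures Appl. 158 (2022), 1--41.

\bibitem{RWZ} S. Ren, D. Wei and Z. Zhang, \emph{Long time behavior of Alfv\'en waves in flowing plasma: the destruction of the magnetic island}, SIAM J. Math. Anal. 53 (2021).

\bibitem{RZ} S. Ren and W. Zhao, \emph{Linear damping of Alfv\'en waves by phase mixing}, SIAM J. Math. Anal. 49 (2017), 2101--2137.

\bibitem{Sch} P. G. Schmidt, \emph{On a magnetohydrodynamic problem of Euler type}, J. Differential Equations 74 (1988), 318--335.

\bibitem{Se} P. Secchi, \emph{On the equations of ideal incompressible magneto-hydrodynamics}, Rend. Sem. Mat. Univ. Padova 90 (1993), 103--119.

\bibitem{St} M. E. Stern, \emph{Joint instability of hydromagnetic fields which are separately stable}, Phys. Fluids 6 (1963), 636--642.

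\bibitem{TG} J. Tataronis and W. Grossmann, \emph{Decay of MHD waves by phase mixing. I. The sheet-pinch in plane geometry}, Z. Physik 261 (1973), 203--216.

\bibitem{ZZZ} C. Zhai, Z. Zhang and W. Zhao, \emph{Long-time behavior of Alfv\'en waves in a flowing plasma: generation of the magnetic island}, Arch. Ration. Mech. Anal. 242 (2021); arXiv:1809.08544.

\bibitem{ZZ} W. Zhao and R. Zi, \emph{Asymptotic stability of Couette flow in a strong uniform magnetic field for the Euler-MHD system}, Arch. Ration. Mech. Anal. 248 (2024).

\end{thebibliography}

\end{document}
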